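\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\bw}{\bar w}
\newcommand{\D}{\mathrm D}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\begin{document}

\title[The exact decay rate for hyperbolic balance laws]{Quasilinear hyperbolic systems of balance laws with transparent boundaries: The exact decay rate in the Lipschitz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional quasilinear $n\times n$ hyperbolic systems with a source term of amplitude $\e$, under boundary conditions that become transparent in finite time. For every $\e$, the best rate of convergence to a steady state in $W^{1,\infty}$ is shown to be the spectral gap of the linearized system. As $\e\to0$, this rate is generically $\frac2\tau(\ln\e^{-1}+\ln\ln\e^{-1})$ plus an explicit constant, where $\tau$ is the duration of the slowest round trip across the domain. It is attained with constants independent of $\e$, after a delay of optimal size. The degenerate cases of smooth systems are also treated. The proofs rest on a scalar renewal equation, which the solution and its derivative both satisfy up to quadratic errors.
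\end{abstract}

\maketitle

\section{Introduction}

A wave that meets a transparent boundary leaves the domain for good. For $2\times2$ quasilinear systems in diagonal form without source, small perturbations of a constant state therefore disappear in finite time. Perrollaz and Rosier \cite{PR} obtained this property for Lipschitz data, with no compatibility condition, by means of dynamical boundary conditions. A source term couples the waves and usually destroys it. Gugat \cite{G} observed on the telegraph equation that a source of amplitude $\e$ still leaves an exponential decay, at a rate of order $\ln\e^{-1}$.

Gugat, Perrollaz and Rosier \cite{GPR} extended this observation to the system
\begin{equation}\label{two}
\partial_tu+\lambda(u,v)\partial_xu=\e f(u,v),\qquad
\partial_tv-\mu(u,v)\partial_xv=\e g(u,v),\qquad x\in(0,L),
\end{equation}
where $\lambda,\mu\ge c>0$. For small $\e$, their main theorem gives a rate $\sim\frac{c}{2L}\ln\e^{-1}$ for the $L^2$ distance to the steady state (the estimate is written there for its square), and a rate $\sim\frac{c}{3L}\ln\e^{-1}$ for the $L^\infty$ distance. They asked whether the space derivative decays as well.

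Several qualitative results are known. For linear systems, Kmit and Lyul'ko \cite{KL} showed that any prescribed rate is reached in $L^2$ and in $C^1$ once the perturbation is small enough. Lyul'ko \cite{Ly} proved exponential stability for quasilinear systems with smoothing boundary conditions. Hayat \cite{H} gave sufficient conditions for the $C^1$ stability of general quasilinear systems, which cover small sources when the data are compatible. Spectral stability is known to imply nonlinear stability for semilinear problems \cite{E}, and in $H^2$ for constant states and Riemann shocks of quasilinear systems (Faye and Rodrigues \cite{FR}). In $C^1$ this implication can fail when the boundary reflects waves \cite{CN}. To our knowledge, the optimal rate for \eqref{two} has not been determined in any norm.

The aim of this paper is to determine it, in the Lipschitz norm, for strictly hyperbolic systems of any size, diagonal or not. We prove that for every $\e$ the optimal rate is the spectral gap $\omega(\e)$ of the linearized system. For \eqref{two} near a state $(\bar u,\bar v)$, we find
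\begin{equation}\label{intro}
\omega(\e)=\frac2\tau\Big(\ln\frac1\e+\ln\ln\frac1\e\Big)+\frac1\tau\ln\frac{4}{L^2\beta}+o(1),\qquad
\tau=\frac L\lambda+\frac L\mu,\quad \beta=\Big|\partial_v\Big(\frac f\lambda\Big)\,\partial_u\Big(\frac g\mu\Big)\Big|,
\end{equation}
where $\tau$ and $\beta$ are evaluated at $(\bar u,\bar v)$. If $\beta=0$ the decay is faster, and we compute its rate too when the coefficients are smooth. Since $2/\tau\ge c/L$, the $L^2$ rate of \cite{GPR} is at least doubled, the $L^\infty$ rate is at least tripled, and the derivative decays as fast as the solution. The leading term of \eqref{intro} agrees with the eigenvalue computed in \cite[Theorem 2]{GPR} for a linear example with $\lambda=\mu$.

As an illustration, consider the Saint-Venant system in a horizontal canal with friction,
\[
\partial_tH+\partial_x(HV)=0,\qquad \partial_tV+\partial_x\big(V^2/2+g_0H\big)=-\e V^2/H .
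\]
With $c_0=\sqrt{g_0H}$ and $u,v=V\pm2c_0$, it has the form \eqref{two} with $\lambda=c_0+V$, $\mu=c_0-V$ and $f=g=-V^2/H$. For a subcritical flow, $0<V<c_0$, we have
\[
\partial_v\ln\Big|\frac f\lambda\Big|=\frac1V+\frac1{2c_0}-\frac1{4\lambda}>0,\qquad
\partial_u\ln\Big|\frac g\mu\Big|=\frac1V-\frac1{2c_0}+\frac1{4\mu}>0 .
\]
Thus $\beta\ne0$, and the exact rate is $\sim\frac{g_0H-V^2}{L\sqrt{g_0H}}\ln\e^{-1}$.

Our main tool is a scalar renewal equation. Linear hyperbolic systems have been reduced to integral delay equations before, by backstepping \cite{AD,BABM}. Here the equation comes from a determinant, and the point is that it survives in the quasilinear case with no loss of derivative. To show this we integrate by parts along transversal characteristics, a known device which underlies the smoothing effect of \cite{KL} and the damping estimates of \cite{FR}.

The results are stated in Section \ref{s2} and proved in Section \ref{s3}. The Appendix passes from classical solutions to Lipschitz solutions.

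\section{Stationary states and main results}\label{s2}

We consider the system
\begin{equation}\label{sys}
\partial_tw+A(w)\partial_xw=\e h(w),\qquad t>0,\ x\in(0,L),
\end{equation}
where $\e\ge0$, and $A$ and $h$ are of class $C^2$ on an open set $\Omega\subset\R^n$. We assume that $A(w)$ has real eigenvalues
\[
\lambda_1>\dots>\lambda_p>0>\lambda_q>\dots>\lambda_n,\qquad q=p+1,\quad 1\le p<n .
\]
Let $R(w)$ be a $C^2$ matrix of eigenvectors, with columns $r_j$, and let $l_i$ be the rows of $R^{-1}$. The system is called \emph{diagonal} if $A$ is diagonal, and then we take $R=I$. It is called \emph{smooth} if $A$, $h$ and $R$ are of class $C^\infty$. The $i$-th family enters the domain at $x_i$, where $x_i=0$ for $i\le p$ and $x_i=L$ for $i\ge q$. Vectors are measured in the maximum norm.

Set $X=A^{-1}h$. A \emph{stationary state} is a solution $\bw_\e:[0,L]\to\Omega$ of $\bw_\e'=\e X(\bw_\e)$. We measure the deviation from it by
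\[
U=R(\bw_\e)^{-1}(w-\bw_\e).
\]
Given a Lipschitz function $U_0$ and numbers $K>0$ and $\gamma\in(0,1)$, we impose
\begin{equation}\label{bc}
U(0,x)=U_0(x),\qquad U_i(t,x_i)=Y_i(t),\qquad Y_i'=-K\frac{Y_i}{|Y_i|^\gamma},\qquad Y_i(0)=U_{0,i}(x_i).
\end{equation}
For \eqref{two}, these are the conditions of \cite{GPR}. The function $Y$ vanishes after the time $t_0=|Y(0)|^\gamma/(K\gamma)$. The size of the data is measured by
\[
E_0=\|U_0\|_{L^\infty},\qquad E_1=\|U_0\|_{W^{1,\infty}}+K|Y(0)|^{1-\gamma}.
\]
The last term is $|Y'(0)|$, so it cannot be left out of a Lipschitz estimate. Its smallness is also used in the fixed-point argument of \cite{GPR}.

The linearized system is
\begin{equation}\label{lin}
\partial_xV+\Sigma(x)\partial_tV=B(x)V,\qquad V_i(t,x_i)=0,
\end{equation}
where $\Sigma=\diag(\sigma_i)$, $\sigma_i(x)=1/\lambda_i(\bw_\e(x))$, and
\[
B(x)=\e\,\Gamma(\bw_\e(x)),\qquad \Gamma_{ij}=l_i\big(\D X\,r_j-\D r_j\,X\big).
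\]
For a diagonal system, $\Gamma_{ij}=\partial_j(h_i/\lambda_i)$. Let $\Phi(x,y;s)$ be the propagator of $z'=(B-s\Sigma)z$. Let $J_*=\{q,\dots,n\}$, and let $\Phi_*(s)$ be the block of $\Phi(L,0;s)$ with rows and columns in $J_*$. The eigenvalues of \eqref{lin} are the zeros of
\[
\Delta(s)=\det\Phi_*(s)\,\exp\Big(-\sum_{j\in J_*}\int_0^L(B_{jj}-s\sigma_j)\,dx\Big).
\]
The \emph{spectral gap} is $\omega(\e)=\inf\{-\Re s;\ \Delta(s)=0\}\in(-\infty,+\infty]$.

Our first result requires no smallness of the source.

\begin{theo}\label{t1}
Let $\e\ge0$ and let $\bw_\e$ be any stationary state.
\begin{enumerate}
\item[(i)] Let $0<\omega<\omega(\e)$. There exist $\delta,M>0$, independent of $K$ and $\gamma$, such that if $E_1\le\delta$, then \eqref{sys}--\eqref{bc} has a unique Lipschitz solution on $\R^+\times[0,L]$, and
\begin{equation}\label{dec}
\|U(t)\|_{W^{j,\infty}}\le ME_j\,e^{-\omega(t-t_0)_+},\qquad t\ge0,\quad j=0,1.
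\end{equation}
\item[(ii)] Assume that $0<\omega(\e)<\infty$, and let $d$ be the largest order of a zero of $\Delta$ on the line $\Re s=-\omega(\e)$. Then {\rm(i)} holds with $\omega=\omega(\e)$ if the right-hand side of \eqref{dec} is multiplied by $(1+(t-t_0)_+)^{d-1}$. Moreover, for every $\varphi\in C_c^\infty(0,L)^n$ outside a proper subspace, there is $c>0$ such that for small $|\alpha|$ the solution with $U_0=\alpha\varphi$ satisfies
\[
\|U(t)\|_{L^1}\ge c|\alpha|e^{-\omega(\e)t},\qquad t\ge0 .
\]
\item[(iii)] If the conclusion of {\rm(i)} holds for some $\omega>0$, then $\omega\le\omega(\e)$.
\end{enumerate}
\end{theo}

We now turn to small sources. Fix $\bw\in\Omega$. As in \cite{GPR}, the implicit function theorem provides stationary states $\bw_\e=\bw+O(\e)$ such that $l_i(\bw)(\bw_\e(x_i)-\bw)=0$ for all $i$. We set
\[
\ell=\ln\e^{-1},\qquad \tau_i=\frac{L}{|\lambda_i(\bw)|},\qquad \tau=\tau_p+\tau_q,\qquad \beta=|\Gamma_{pq}(\bw)\Gamma_{qp}(\bw)| .
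\]
For a smooth system, $\bw_\e(x)$ is a smooth function of $(\e,\e x)$. Hence either $B_{pq}$ or $B_{qp}$ is $O(\e^N)$ for all $N$, or
\begin{equation}\label{type}
B_{pq}(x)=\e^{\kappa_1}\big(\Pi_1(x)+O(\e)\big),\qquad B_{qp}(L-x)=\e^{\kappa_2}\big(\Pi_2(x)+O(\e)\big),
\end{equation}
with integers $\kappa_i\ge1$ and nonzero polynomials $\Pi_i$. In the latter case let $\nu_i$ be the order of vanishing of $\Pi_i$ at $0$, and put
\[
\kappa=\kappa_1+\kappa_2,\qquad \nu=\nu_1+\nu_2+2,\qquad \beta_*=\big|\Pi_1^{(\nu_1)}(0)\,\Pi_2^{(\nu_2)}(0)\big| .
\]
If $\beta\neq0$, then \eqref{type} holds without any smoothness assumption, with $\kappa=\nu=2$ and $\beta_*=\beta$.

\begin{theo}\label{t2}
The following holds as $\e\to0^+$.
\begin{enumerate}
\item[(i)] Assume that $\beta\ne0$, or that $n=2$ and \eqref{type} holds. Then
\begin{equation}\label{asy}
\omega(\e)=\frac1\tau\Big(\kappa\ell+\nu\ln\frac{\kappa\ell}{L}-\ln\beta_*\Big)+o(1).
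\end{equation}
\item[(ii)] If $\beta=0$, then $\omega(\e)-\frac2\tau(\ell+\ln\ell)\to+\infty$. If $n=2$, the system is smooth and \eqref{type} fails, then $\omega(\e)/\ell\to+\infty$.
\item[(iii)] For every smooth system, $\omega(\e)/\ell$ has a limit $\theta\in[2/\tau,+\infty]$, given by \eqref{theta} below. When finite, $\theta$ is an integer divided by a sum of some of the $\tau_i$.
\end{enumerate}
\end{theo}

Every integer $\kappa\ge2$ occurs: take $\lambda=\mu=1$, $f=v^{\kappa-1}$, $g=1+u$ and $\bw=0$ in \eqref{two}.

The constants in Theorem \ref{t1} depend on $\e$. Our last result removes this dependence.

\begin{theo}\label{t3}
Let $\omega_\e=\omega(\e)$ if $\beta\neq0$, and $\omega_\e=\frac2\tau(\ell+\ln\ell)$ if $\beta=0$.
\begin{enumerate}
\item[(i)] Assume that the system is diagonal, and let $T>\max(\tau_p,\tau_q)$. There exist $\e_0,\delta,M>0$, independent of $K$ and $\gamma$, such that if $0<\e\le\e_0$ and $E_1\le\delta$, then \eqref{sys}--\eqref{bc} has a unique Lipschitz solution on $\R^+\times[0,L]$, and
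\begin{equation}\label{unif}
\|U(t)\|_{W^{j,\infty}}\le ME_j\,e^{-\omega_\e(t-t_0-T)_+},\qquad t\ge0,\quad j=0,1.
\end{equation}
\item[(ii)] For a general system, the same is true with $T=M\ln\ell$.
\item[(iii)] For a smooth system, one may also take $\omega_\e=\theta'\ell$ with any $\theta'\in(0,\theta)$, or $\omega_\e=\omega(\e)$ if $n=2$ and \eqref{type} holds, provided that the constant $T$ in {\rm(i)} is large enough.
\end{enumerate}
\end{theo}

\begin{rema}
The delay in (i) is optimal. For a diagonal system and $U_0=\alpha\varphi$, the component $U_i$ varies by $O(\e\alpha)$ along an $i$-characteristic. If this curve starts close to $x_i$ and $\alpha,\e$ are small, it stays in the domain for a time close to $\tau_i$. So \eqref{unif} fails for $T<\max(\tau_p,\tau_q)$.

The order of the delay in (ii) is optimal too. Write the system $u_t+u_x=0$, $v_t-v_x=0$ in the variables $w=(u-v^2,v-u^2)$, with $h=0$ and $\bw=0$. For compactly supported data, \eqref{bc} reads $u=v^2$ at $x=0$ and $v=u^2$ at $x=L$. A bump of height $\alpha$ has height $\alpha^{2^k}$ at time $kL$. Taking $2^k$ comparable to $\ell$ in \eqref{unif} gives $T\ge L\log_2\ell-C$.
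\end{rema}

\begin{rema}
Suppose that the linearized system is $u_t+u_x=\e v$, $v_t-v_x=-\e u$. An eigenfunction satisfies $2\Re s\int_0^L(|u|^2+|v|^2)\,dx=-|u(L)|^2-|v(0)|^2<0$. Since each right half-plane contains finitely many eigenvalues (Section \ref{s32}), Theorem \ref{t1} gives stability for every $\e$. Criteria involving only the moduli of the off-diagonal coefficients, such as those of \cite{H}, cannot give this: changing the sign of one of them produces the eigenvalue $0$ when $\e L=\pi/2$.
\end{rema}

\section{Proofs of the main results}\label{s3}

\subsection{Reduction of the problem}\label{s31}

In terms of $U$, system \eqref{sys} becomes
\begin{equation}\label{red}
\partial_xU+S(x,U)\partial_tU=G(x,U),
\end{equation}
where, with $R$ and $\D R[X]$ evaluated at $\bw_\e(x)$,
\[
S=R^{-1}A(\bw_\e+RU)^{-1}R,\qquad G=\e R^{-1}\big(X(\bw_\e+RU)-X(\bw_\e)-\D R[X]\,U\big).
\]
For $|U|\le\delta_0$, with $\delta_0$ small, $S$ is of class $C^2$, while $G$ and $\partial_UG$ are $O(\e)$ in $C^1$. Moreover $S(x,0)=\Sigma$, $G(x,0)=0$ and $\partial_UG(x,0)=B$. Let $\sigma_i(x,U)$ be the eigenvalues of $S$. The corresponding left eigenvectors $\xi_i(x,U)=l_i(\bw_\e+RU)R$ reduce to the canonical basis at $U=0$. We fix $T_1\ge L\sup|\sigma_i(x,U)|$, so that every characteristic crosses the domain in a time at most $T_1$.

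We set $P=\partial_tU$ and
\[
W_0=U,\quad W_1=(U,P),\qquad a_j(t)=\|W_j(t)\|_{L^\infty},\qquad |Y|_0=|Y|,\quad |Y|_1=|Y|+|Y'|.
\]
By \eqref{red}, $a_j(t)$ is comparable to $\|U(t)\|_{W^{j,\infty}}$. We write $[\phi]_T(t)=\sup_{[t-T,t]}\phi$.

By the Appendix, it suffices to prove a priori estimates for a $C^1$ solution of \eqref{red} with $U_i(t,x_i)=Y_i(t)$, where $Y$ is any $C^1$ function such that
\begin{equation}\label{data}
Y=0\ \text{ on }[t_0,\infty),\qquad a_j(0)+\sup|Y|_j\le CE_j\quad(j=0,1).
\end{equation}
We work on a time interval on which $a_1\le\delta_0$. The constants do not increase when $\delta_0$ is decreased. In Sections \ref{s31}--\ref{s33}, they are also uniform for small $\e$, except in \eqref{rho}.

Let $\nabla_i=\partial_x+\sigma_i(x,U)\partial_t$ be the derivative along the $i$-characteristics, parametrized by $x$. Since $\partial_x\xi_i(x,0)=0$, we have $\nabla_i\xi_i=O(a_1)$. Differentiating \eqref{red} in time gives
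\begin{equation}\label{eqP}
\partial_xP+S\partial_tP=\partial_UG\,P-\partial_US[P]\,P .
\end{equation}
Multiplying \eqref{red} and \eqref{eqP} by $\xi_i$, we obtain
\begin{equation}\label{char}
\nabla_i(\xi_iU)=O\big((\e+a_1)a_0\big),\qquad \nabla_i(\xi_iP)=(BP)_i+O(a_1^2).
\end{equation}
For a $C^1$ solution, the second identity holds after integration along a characteristic, as one sees by using difference quotients in time in place of $P$. At $x=x_i$ we have
\begin{equation}\label{entry}
\xi_iU=Y_i+O(a_0^2),\qquad \xi_iP=Y_i'+O(a_1^2).
\end{equation}

\begin{lemm}\label{l1}
If $\delta_0$ is small, then $a_j(t)\le Ce^{Ct}E_j$. If $\e$ is also small, then $a_j(t)\le CE_j$ and
\begin{equation}\label{iter}
a_1(t)\le C\,[(\e+a_1)a_1]_{T_1}(t)\qquad\text{for }t\ge t_0+T_1 .
\end{equation}
\end{lemm}

\begin{proof}
Integrate \eqref{char} backward until the characteristic meets $t=0$ or $x=x_i$, and use \eqref{entry}. This gives
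\[
a_j(t)\le CE_j+C\delta_0\sup_{[0,t]}a_j+C(\e+\delta_0)\int_{(t-T_1)_+}^ta_j .
\]
The first claim follows from Gronwall's lemma, and the second by absorbing the last two terms. If $t\ge t_0+T_1$, the characteristic meets $x=x_i$ at a time when $Y=Y'=0$, which gives \eqref{iter}.
\end{proof}

\subsection{The characteristic function}\label{s32}

For $J\subset\{1,\dots,n\}$ with $|J|=n-p$, set
\[
b_J=\sum_{j\in J}B_{jj}-\sum_{j\in J_*}B_{jj},\qquad
e_J=\sum_{j\in J}\sigma_j-\sum_{j\in J_*}\sigma_j=\sum_{j\in J\triangle J_*}|\sigma_j| .
\]
A \emph{chain} of length $N\ge2$ is a sequence $\mathcal J=(J_0,\dots,J_N)$ with $J_0=J_N=J_*$, in which $J_k$ is obtained from $J_{k-1}$ by replacing an element $j_k$ by some $i_k\notin J_{k-1}$. There are at most $n^{2N}$ such chains. On the simplex $0<y_1<\dots<y_N<L$, we consider the measure and the function
\begin{equation}\label{chain}
\prod_{k=1}^NB_{i_kj_k}(y_k)\,\exp\Big(\sum_{k=1}^{N-1}\int_{y_k}^{y_{k+1}}b_{J_k}\Big)dy,\qquad
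\vartheta(y)=\sum_{k=1}^{N-1}\int_{y_k}^{y_{k+1}}e_{J_k}.
\end{equation}
A hat denotes the Laplace transform in time.

\begin{lemm}\label{l2}
The image under $\vartheta$ of the measure in \eqref{chain} has a density $m_{\mathcal J}$, supported in $[0,nT_1]$, and
\begin{equation}\label{mJ}
\|m_{\mathcal J}\|_{L^\infty}\le\frac{C^N}{(N-1)!}\prod_{k=1}^N\|B_{i_kj_k}\|_{L^\infty}.
\end{equation}
Moreover $\Delta=1+\hat m$, where $m=\sum_{\mathcal J}\pm m_{\mathcal J}$ and the signs depend only on the chains.
\end{lemm}

\begin{proof}
We have $0\le\vartheta\le nT_1$. Since $J_1\neq J_*$, the derivative $\partial_{y_1}\vartheta=-e_{J_1}(y_1)$ is negative and bounded away from zero. Taking $\vartheta$ as a variable in place of $y_1$ gives \eqref{mJ}.

Let $\mu_J(x)$ be the minor of $\Phi(x,0;s)$ with rows $J$ and columns $J_*$, multiplied by $\exp(-\sum_{j\in J_*}\int_0^x(B_{jj}-s\sigma_j))$. Differentiating row by row, we get
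\[
\mu_J'=(b_J-se_J)\mu_J+\sum_{i\in J,\ j\notin J}\pm B_{ij}\,\mu_{(J\setminus\{i\})\cup\{j\}} .
\]
At $x=0$, $\mu_{J_*}=1$ and the other $\mu_J$ vanish. Also $b_{J_*}=e_{J_*}=0$. Iterating Duhamel's formula therefore gives $\Delta(s)=\mu_{J_*}(L)=1+\sum\pm\hat m_{\mathcal J}(s)$.
\end{proof}

Let $\rho$ be the solution of the Volterra equation $\rho+m+m*\rho=0$, where $*$ is the convolution in time on $\R^+$. Then
\begin{equation}\label{inv}
F=W+m*W\quad\Longleftrightarrow\quad W=F+\rho*F .
\end{equation}
Since $\hat\rho=\Delta^{-1}-1=-\hat m+\hat m^2/\Delta$, we have for large $s_1$
\begin{equation}\label{brom}
\rho(t)=-m(t)+\frac1{2\pi i}\int_{\Re s=s_1}e^{st}\,\frac{\hat m(s)^2}{\Delta(s)}\,ds .
\end{equation}
The function $\hat m^2$ is integrable on vertical lines, by Plancherel's theorem. By the Riemann--Lebesgue lemma, $\Delta\to1$ at infinity in each right half-plane, so such a half-plane contains finitely many zeros. Moving the contour to the left, we obtain, with constants depending on $\e$,
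\begin{equation}\label{rho}
|\rho(t)|\le C_\omega e^{-\omega t}\ \text{ if }\omega<\omega(\e),\qquad
|\rho(t)|\le C(1+t)^{d-1}e^{-\omega(\e)t}\ \text{ if }\omega(\e)<\infty .
\end{equation}

\subsection{The renewal equation}\label{s33}

We set $F_j=W_j+m*W_j$ and $T_2=(2n+1)T_1+1$. The following estimate is the core of the paper.

\begin{prop}\label{p1}
For $t\ge T_2$ and $j=0,1$, we have
\[
\|F_j(t)\|_{L^\infty}\le C\,\big[\,|Y|_j+a_1a_j\,\big]_{T_2}(t).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the linear system.} Let $V$ be the solution of \eqref{lin} with a continuous initial value $V_0$, obtained by the method of characteristics. It is locally bounded and grows at most exponentially. For large $\Re s$,
\[
\hat V(s,x)=\Phi(x,0;s)\hat V(s,0)+\int_0^x\Phi(x,y;s)\Sigma(y)V_0(y)\,dy .
\]
The first $p$ components of $\hat V(s,0)$ vanish. By the boundary conditions at $x=L$, the other ones solve a linear system with matrix $\Phi_*(s)$. Since $\Sigma$ is real and diagonal, $|\Phi(x,y;s)|\le Ce^{T_1|\Re s|}$. Cramer's rule then shows that $\Delta(s)\hat V(s,x)$ extends to an entire function which is $O(e^{2nT_1|\Re s|})$. By the Paley--Wiener--Schwartz theorem,
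\begin{equation}\label{CH}
V+m*V=0\qquad\text{for a.e. }t>2nT_1 .
\end{equation}

\emph{Step 2: the solution.} By \eqref{red},
\begin{equation}\label{forced}
\partial_xU+\Sigma\partial_tU=BU+O(a_0a_1).
\end{equation}
Let $T_3=2nT_1+1$ and $t\ge T_3$. Let $V$ be the solution of \eqref{lin} which coincides with $U$ at time $t-T_3$. Integration along the characteristics of \eqref{lin} and Gronwall's lemma give $|U-V|\le C[\,|Y|+a_0a_1]_{T_3}(t)$ on $[t-T_3,t]$. We apply \eqref{CH} at times in $(t-1,t)$, and use the support of $m$ and the continuity of $F_0$. This yields
\begin{equation}\label{F0}
\|F_0(t)\|_{L^\infty}\le C\,[\,|Y|+a_0a_1]_{T_3}(t).
\end{equation}

\emph{Step 3: the derivative.} Define a $C^1$ matrix $\Theta(x)$ by $\Theta_{ij}=B_{ij}/(\sigma_i-\sigma_j)$ for $j\ne i$, and $\Theta_{ii}=0$. By \eqref{forced}, $\nabla_iU_j=(\sigma_i-\sigma_j)P_j+(BU)_j+O(a_1^2)$. Hence
\[
\nabla_i(\Theta U)_i=(BP)_i-B_{ii}P_i+\big((\Theta'+\Theta B)U\big)_i+O(a_1^2).
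\]
Subtracting this from \eqref{char}, we see that $Z_i=\xi_iP-(\Theta U)_i$ satisfies
\[
\nabla_iZ_i=B_{ii}Z_i+(HU)_i+O(a_1^2),\qquad H=\diag(B_{ii})\Theta-\Theta'-\Theta B .
\]
For $t\ge T_1$, we integrate this equation from $x_i$ to $x$ along the characteristic through $(t,x)$, using \eqref{entry}. The curve passes through $y$ at a time which differs from $t-\int_y^x\sigma_i$ by $O([a_0]_{T_1})$. Replacing the first time by the second in the argument of $U$ costs $O([a_1^2]_{T_1})$. Therefore
\begin{equation}\label{PK}
P(t)=(\mathcal KU)(t)+O\big([\,|Y'|+a_1^2]_{T_1}(t)\big),
\end{equation}
where, with $k_i(x,y)=\exp\int_y^xB_{ii}$,
\begin{multline*}
(\mathcal KU)_i(t,x)=(\Theta U)_i(t,x)-k_i(x,x_i)\,(\Theta U)_i\Big(t-\int_{x_i}^x\sigma_i,\;x_i\Big)\\
+\int_{x_i}^xk_i(x,y)\,(HU)_i\Big(t-\int_y^x\sigma_i,\;y\Big)dy .
\end{multline*}
The operator $\mathcal K$ is linear, commutes with time translations, and satisfies $\|(\mathcal KU)(t)\|_{L^\infty}\le C\sup_{[t-T_1,t]}\|U\|_{L^\infty}$. For $t\ge T_2=T_3+T_1$, \eqref{PK} thus gives
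\[
(P+m*P)(t)=(\mathcal KF_0)(t)+O\big([\,|Y'|+a_1^2]_{T_2}(t)\big),
\]
and we conclude with \eqref{F0}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Let $0<\omega<\omega(\e)$. By \eqref{rho}, $e^{\omega t}\rho\in L^1(\R^+)$. On $[0,T_2]$, Lemma \ref{l1} gives $\|F_j\|_{L^\infty}\le CE_j$. Using Proposition \ref{p1} for later times, and \eqref{inv}, we get
\[
\sup_{[0,t]}a_j\le CE_j+C\delta_0\sup_{[0,t]}a_j .
\]
So $a_j\le CE_j$ if $\delta_0$ is small. If $E_1\le\delta\ll\delta_0$, then $a_1$ never reaches $\delta_0$, and the solution is global.

We may now take $t_0$ as the origin of time, so that $Y=0$. The same argument with the weight $e^{\omega t}$ shows that $\mathcal A_j(t)=\sup_{r\le t}e^{\omega r}a_j(r)$ satisfies $\mathcal A_j\le CE_j+C\delta e^{\omega T_2}\mathcal A_j$. This proves (i) for small $\delta$.

If $0<\omega(\e)<\infty$, we apply (i) with some $\omega>\omega(\e)/2$. Proposition \ref{p1} then gives $\|F_j(t)\|_{L^\infty}\le CE_je^{-2\omega t}$. The upper bound in (ii) follows from \eqref{inv} and the second estimate in \eqref{rho}.

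It remains to prove the lower bounds. Let $\Delta(s_0)=0$, and pick a row vector $\psi_*\ne0$ with $\psi_*\Phi_*(s_0)=0$. Then $\psi(x)=(0,\psi_*)\Phi(L,x;s_0)$ solves $\psi'=\psi(s_0\Sigma-B)$, and $\psi_i(L-x_i)=0$ for all $i$. Let $U_0=\alpha\varphi$ with $\varphi\in C^\infty_c(0,L)^n$, so that $Y=0$. By \eqref{forced} and an integration by parts, $z(t)=\int_0^L\psi\Sigma U\,dx$ satisfies
\[
z'=s_0z+O(a_0a_1).
\]
If \eqref{dec} holds with some $\omega>0$ such that $\Re s_0>-2\omega$, it follows that $e^{-s_0t}z(t)=z(0)+O(\alpha^2)$, uniformly in $t$. When $\int_0^L\psi\Sigma\varphi\,dx\neq0$ and $\alpha$ is small, we deduce that
\[
\|U(t)\|_{L^1}\ge c|\alpha|e^{t\Re s_0},\qquad t\ge0 .
\]
Choosing $\Re s_0=-\omega(\e)$ completes the proof of (ii). If \eqref{dec} held with $\omega>\max(0,\omega(\e))$, the choice of a zero with $\Re s_0>-\omega$ would give a contradiction. This proves (iii). \qed

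\subsection{Proof of Theorem \ref{t2}}\label{s35}

Under the assumptions of (i), let $\omega_0$ be the right-hand side of \eqref{asy} without the remainder.

\begin{lemm}\label{l3}
Under the assumptions of Theorem \ref{t2}\,{\rm(i)}, the function $m_0=e^{\omega_0t}m$ satisfies $\|m_0\|_{L^\infty}\le C\ell^\nu$. As $\e\to0$, the measures $|m_0|\,dt$ and $m_0\,dt$ converge weakly to the Dirac masses $\delta_\tau$ and $\pm\delta_\tau$.

If $\beta=0$ and $\omega=\frac2\tau(\ell+\ln\ell)+O(1)$, then $\|e^{\omega t}m\|_{L^1}\to0$.
\end{lemm}

\begin{proof}
Let $J_\sharp=(J_*\setminus\{q\})\cup\{p\}$. We call $(J_*,J_\sharp,J_*)$ the principal chain. In the variables $y=y_1$ and $y'=L-y_2$, it has $\vartheta=\tau-\frac\tau L(y+y')+O(\e)$. By \eqref{type}, its contribution to $m_0\,dt$ is the image under $\vartheta$ of
\[
\pm\frac1{\beta_*}\Big(\frac{\kappa\ell}L\Big)^\nu\big(\Pi_1(y)\Pi_2(y')+O(\e\ell)\big)\,e^{-\omega_0\tau(y+y')/L}\,dy\,dy',\qquad y,y'>0,\ y+y'<L .
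\]
We have $\omega_0\tau\sim\kappa\ell$, and $\int_0^\infty\Pi_i(y)e^{-\zeta y}dy\sim\Pi_i^{(\nu_i)}(0)\zeta^{-\nu_i-1}$ as $\zeta\to+\infty$, and likewise with absolute values. So this measure concentrates at the origin, its mass tends to $\pm1$, and its total variation tends to $1$. By \eqref{mJ}, the density of its image is $O(\e^\kappa e^{\omega_0\tau})=O(\ell^\nu)$. If $\beta=0$, then $B_{pq}(y_1)B_{qp}(y_2)=O(\e^3)$, and the principal chain contributes $O(\e\ell^2)$ to $e^{\omega t}m$.

We claim that the other chains contribute $o(1)$ in $L^\infty$. If $n=2$ and \eqref{type} holds, they alternate between $J_*$ and $J_\sharp$. By \eqref{mJ}, their sum is $O(\e^{2\kappa})$, and it is supported in $[0,\tau+O(\e)]$. The claim follows.

In the remaining cases the weight is $e^{\omega t}$ with $\omega\sim2\ell/\tau$. Let $J$ belong to a non-principal chain of length $N$, so that $|J\setminus J_*|\le N/2$. Since $p$ and $q$ are the slowest families in their directions,
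\[
\sum_{j\in J\triangle J_*}\tau_j\le|J\setminus J_*|\,\tau ,
\]
with equality only for $J=J_*$ or $J=J_\sharp$. If $J=J_\sharp$, then $N\ge3$. In all cases the sum is strictly less than $N\tau/2$. Hence, for small $\e$, we have $\vartheta\le N\tau/2-\eta$ with some $\eta>0$, and this chain contributes $O(\e^Ne^{\omega(N\tau/2-\eta)})=o(1)$. Finally, the chains of length greater than $N_0$ contribute together $O(\e^{N_0}e^{\omega nT_1})$, which is $o(1)$ for $N_0$ large and fixed.
\end{proof}

\emph{Proof of {\rm(i)} and {\rm(ii)}.} Fix $\eta>0$. For $\Re s\ge-\omega_0+\eta$, we have $|\hat m(s)|\le\int e^{-\eta t}|m_0|\,dt\to e^{-\eta\tau}<1$. So $\omega(\e)\ge\omega_0-\eta$ for small $\e$. On the other hand, $\Delta(z-\omega_0)\to1\pm e^{-\tau z}$ locally uniformly. The limit has zeros on the imaginary axis, so Hurwitz's theorem gives $\omega(\e)\le\omega_0+o(1)$. This proves (i).

The first claim in (ii) follows from the last assertion of Lemma \ref{l3}. In the second one, \eqref{mJ} gives $m=O(\e^N)$ for all $N$. Hence $|\hat m|<1$ on $\Re s\ge-C\ell$, for any $C$ and small $\e$.

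\medskip
\emph{Proof of {\rm(iii)}. Step 1: structure of $m$.} We use the classical asymptotic diagonalization (see \cite{W}). Let $\Sigma_0(w)=\diag(1/\lambda_i(w))$, $\zeta=\e/s$ and $N\ge2$. There are smooth matrices $Q=I+\sum_{k=1}^N\zeta^kQ_k(w)$ and $\Lambda=\sum_{k=1}^N\zeta^k\Lambda_k(w)$, with $\Lambda_k$ diagonal, such that
\[
(\zeta\Gamma-\Sigma_0)Q-\zeta\,\D Q[X]=Q(\Lambda-\Sigma_0)+O(\zeta^{N+1}).
\]
Indeed, the terms of order $k$ prescribe $\Sigma_0Q_k-Q_k\Sigma_0+\Lambda_k$ in terms of the previous coefficients, and the entries of $\Sigma_0$ are distinct. In particular $\Lambda_1=\diag(\Gamma_{ii})$. On the line $\Re s=1$, the substitution $z=Q(\bw_\e(x),\zeta)\tilde z$ turns $z'=(B-s\Sigma)z$ into $\tilde z'=\big(s(\Lambda-\Sigma)+O(|\zeta|^N)\big)\tilde z$. Thus
\[
\Phi(L,0;s)=Q(\bw_\e(L),\zeta)\exp\Big(\int_0^Ls(\Lambda-\Sigma)\,dx\Big)Q(\bw_\e(0),\zeta)^{-1}+O(|\zeta|^N).
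\]
The Cauchy--Binet formula and a Taylor expansion in $\zeta$ give, on this line,
\[
\Delta(s)=1+\sum_J\sum_{k=1}^{N-1}c_{J,k}(\e)\,\zeta^ke^{-s\tau_J(\e)}+O(|\zeta|^N),\qquad \tau_J(\e)=\int_0^Le_J\,dx ,
\]
where $c_{J,k}$ and $\tau_J$ are smooth in $\e$. Inverting the Laplace transform, we obtain for bounded $t$
\begin{equation}\label{pp}
m(t)=\sum_J\sum_{k=1}^{N-1}c_{J,k}(\e)\,\e^k\,\frac{(t-\tau_J(\e))^{k-1}}{(k-1)!}\,\mathbf 1_{t>\tau_J(\e)}+O(\e^N).
\end{equation}

The support of $m$ lies between $0=\tau_{J_*}$ and $\sum_i\int_0^L|\sigma_i|\,dx$. We cut this interval at the points $\tau_J(\e)$, keeping only one of any two endpoints whose difference is $O(\e^N)$ for all $N$. For small $\e$, the remaining points are in a fixed order. They bound finitely many intervals $I=(t_I^-(\e),t_I^+(\e))$, and we put $t_I=t_I^+(0)$. By \eqref{pp}, the function
\[
m_I(r)=|I|\,m(t_I^-+r|I|),\qquad 0<r<1,
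\]
has an asymptotic expansion in $L^1(0,1)$ in powers of $\e$, whose coefficients are polynomials in $r$. Let $\e^{k_I}\Pi_I$ be its first nonzero term, with $k_I=\infty$ if there is none. Since $m=O(\e^2)$, we have $k_I\ge2$. We shall prove that $\omega(\e)/\ell$ tends to
\begin{equation}\label{theta}
\theta=\min_I\frac{k_I}{t_I}.
\end{equation}

\emph{Step 2: the lower bound.} If $0<\theta'<\theta$, then
\begin{equation}\label{small}
\|e^{\theta'\ell t}m\|_{L^1}\le C\sum_I\e^{-\theta't_I}\|m_I\|_{L^1}\to0 .
\end{equation}
Hence $\omega(\e)\ge\theta'\ell$ for small $\e$.

\emph{Step 3: the upper bound.} Assume that $\theta=k_I/t_I<\infty$ and that $\omega(\e)\ge\theta_3\ell$ along a sequence $\e\to0$, where $\theta<\theta_1<\theta_2<\theta_3$. Then $\log\Delta$ is holomorphic for $\Re s>-\theta_3\ell$. Its real part is at most $C\ell$ there, and $|\log\Delta|\le C\e^2$ on the imaginary axis. The Borel--Carath\'eodory inequality, in discs centered on this axis, gives $|\log\Delta|\le C\ell$ for $-\theta_2\ell\le\Re s\le0$. By the three lines theorem, $\log\Delta\to0$ uniformly on $\Re s=-\theta_1\ell$. In particular, the Fourier transform of $e^{\theta_1\ell t}m$ is uniformly bounded.

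Given $r_0\in(0,1)$, choose $\chi\in C_c^\infty(r_0,1)$ with $\int\Pi_I\chi\ne0$. We apply Parseval's formula to $e^{\theta_1\ell t}m$ and $e^{-\theta_1\ell t}\chi((t-t_I^-)/|I|)$. The $L^1$ norm of a Fourier transform is invariant under translations and dilations of the function, and is controlled by its $H^1$ norm. Therefore
\[
c\,\e^{k_I}\le\Big|\int_0^1m_I\chi\,dr\Big|\le C\ell\,e^{-\theta_1\ell(t_I^-+r_0|I|)} .
\]
Letting $\e\to0$ and then $r_0\to1$, we get $k_I\ge\theta_1t_I$, a contradiction. Finally, $\theta\ge2/\tau$ by (i) and (ii). \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\omega=\omega_\e$ be any of the rates in the statement, so that $c\ell\le\omega\le C\ell$. We first need a version of \eqref{rho} with controlled constants.

\begin{lemm}\label{l4}
For small $\e$, we have $\|e^{\omega t}m\|_{L^1}\le2$, and either $\|e^{\omega t}\rho\|_{L^1}\le1$ or $\|e^{\omega t}\rho\|_{L^\infty}\le C\ell^\nu$.
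\end{lemm}

\begin{proof}
Let $\tilde m=e^{\omega t}m$. For the rates $\frac2\tau(\ell+\ln\ell)$ and $\theta'\ell$, Lemma \ref{l3} and \eqref{small} give $\|\tilde m\|_{L^1}\le1/2$. The Neumann series then yields the first alternative.

Now let $\omega=\omega(\e)=\omega_0+o(1)$. Then $\tilde m$ has the properties of $m_0$ in Lemma \ref{l3}. In particular,
\[
\|\tilde m\|_{L^1}\to1,\qquad \|\tilde m\|_{L^2}^2\le C\ell^\nu,\qquad \int|t-\tau|\,|\tilde m|\,dt\to0 .
\]
The function $\tilde\Delta(z)=\Delta(z-\omega)$ has no zero in $\Re z>0$. By the last property,
\[
\tilde\Delta(z+\zeta)=1+(\tilde\Delta(z)-1)e^{-\tau\zeta}+o(1),
\]
uniformly for $|\Re z|\le1$ and bounded $\zeta$. Let $r=\min(1/4,1/\tau)$. Comparing with $1-e^{-\tau\zeta}$ by Rouch\'e's theorem, we find $c>0$ such that the following holds for small $\e$ and $|\Re z|\le1$:
\begin{itemize}
\item if $\tilde\Delta(z)=0$, then $|\tilde\Delta'(z)|\ge c$, no other zero lies within distance $3r$ of $z$, and $|\tilde\Delta|\ge c$ on the circle of center $z$ and radius $r$;
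\item if $|\tilde\Delta(z)|<c$, then some zero lies at distance less than $r$ from $z$.
\end{itemize}
Let $\mathcal Z$ be the set of zeros with $\Re z>-r$. The discs of radius $r$ around them are disjoint, and $|\tilde\Delta-1|=1$ at their centers. The mean value inequality and Plancherel's theorem give
\[
\#\mathcal Z\le C\iint_{|\Re z|\le1}|\tilde\Delta-1|^2\le C\ell^\nu .
\]
In \eqref{brom}, written in the variable $z=s+\omega$, we move the contour to the boundary of the union of these discs and of the half-plane $\Re z>0$. On the new contour, $\Re z\le0$ and $|\tilde\Delta|\ge c$. Each residue and each circular arc contributes $O(1)$ to $e^{\omega t}\rho(t)$. The imaginary axis contributes $O(\|\tilde m\|_{L^2}^2)$. Together with $\|\tilde m\|_{L^\infty}\le C\ell^\nu$, this gives the second alternative.
\end{proof}

By Lemma \ref{l1}, if $\e_0$ and $\delta$ are small, the solution is global and $a_j\le CE_j$. We again take $t_0$ as the origin of time, so that $Y=0$. We fix $N$ such that $\e^Ne^{\omega T_2}\le\e$.

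\medskip
\emph{Step 1: a rough decay estimate.} We claim that
\begin{equation}\label{rough}
a_1(t)\le\e^Ne^{-(t-t_1)}\qquad\text{for }t\ge t_1,
\end{equation}
with $t_1=O(\ln\ell)$. By \eqref{iter}, the numbers $u_k=2C\sup_{t\ge kT_1}a_1(t)$ satisfy $u_{k+1}\le\max(2C\e,u_k)\,u_k$, and $u_0\le1/2$ for small $\delta$. Thus $u_k\le2C\e$ after $O(\ln\ell)$ steps, and each further step gains a factor $2C\e$. The claim follows.

For a diagonal system we can do better. By \eqref{red} and \eqref{eqP}, both $V=U$ and $V=P$ satisfy
\[
|\nabla_iV_i|\le C|V_i|+C\e|V|,\qquad V_i(t,x_i)=0 .
\]
Let $T_+$ and $T_-$ be the suprema of $L|\sigma_i(x,U(t,x))|$ over $i\le p$ and $i\ge q$ respectively. They are at most $T_1$, and they differ from $\tau_p$ and $\tau_q$ by $O(\delta+\e)$. Put $T'=\max(T_+,T_-)$, $\bar T=(T_++T_-)/2$, and
\[
\phi_i(x)=T_+\Big(\frac xL-\frac12\Big)\ \ (i\le p),\qquad \phi_i(x)=T_-\Big(\frac12-\frac xL\Big)\ \ (i\ge q).
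\]
Then $|\phi_i|\le T'/2$ and $|\phi_i-\phi_k|\le\bar T$. Moreover, $t-\phi_i(x)$ is nonincreasing in time along the $i$-characteristics. For $\omega_1>0$, let $\mathcal S$ be the supremum of $e^{\omega_1(t-\phi_i(x))}|V_i(t,x)|$ over $i$, $x$ and a bounded time interval starting at $0$. Gronwall's lemma along the characteristics gives
\[
\mathcal S\le Ce^{\omega_1T'/2}\|V(0)\|_{L^\infty}+C\e\,e^{\omega_1\bar T}\mathcal S .
\]
The last term is absorbed if $\omega_1=(\ell-C_1)/\bar T$ with $C_1$ large. Therefore
\begin{equation}\label{diag}
a_j(t)\le CE_j\,e^{-\omega_1(t-T')},\qquad t\ge0 .
\end{equation}
In particular, \eqref{rough} holds with a time $t_1$ independent of the small parameters $\e$ and $\delta$.

\medskip
\emph{Step 2: the exact rate.} Let $t_2=t_1+T_2$ and $t\ge t_2$. Set
\[
\mathcal A_j(t)=\sup_{r\le t}e^{\omega r}a_j(r),\qquad \tilde F(r)=e^{\omega r}\|F_j(r)\|_{L^\infty}.
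\]
For $r\le t_2$, Lemma \ref{l4} gives $\tilde F(r)\le3\mathcal A_j(t_2)$. For $t_2\le r\le t$, Proposition \ref{p1} and \eqref{rough} give
\[
\tilde F(r)\le C\e^Ne^{-(r-t_2)}e^{\omega T_2}\mathcal A_j(t)\le C\e\,e^{-(r-t_2)}\mathcal A_j(t).
\]
We now use \eqref{inv} and Lemma \ref{l4}, setting $\nu=0$ in its first alternative:
\[
\mathcal A_j(t)\le C\ell^\nu\big(\|\tilde F\|_{L^\infty(0,t)}+\|\tilde F\|_{L^1(0,t)}\big)\le C\ell^{\nu+1}\mathcal A_j(t_2)+C\e\ell^\nu\mathcal A_j(t).
\]
For small $\e$, we conclude that
\begin{equation}\label{final}
a_j(t)\le C\ell^{\nu+1}\mathcal A_j(t_2)\,e^{-\omega t},\qquad t\ge0 .
\end{equation}

Since $\mathcal A_j(t_2)\le CE_je^{\omega t_2}$, $\ell^{\nu+1}\le e^\omega$ and $a_j\le CE_j$, this yields \eqref{unif} with $T=t_2+1$. Assertions (ii) and (iii) follow.

In the setting of (i), we have $\omega\sim2\ell/\tau$, the time $t_2$ is fixed, and \eqref{diag} gives
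\[
\mathcal A_j(t_2)\le CE_j\exp\big(\omega_1T'+|\omega-\omega_1|\,t_2\big).
\]
By decreasing $\delta$ and $\e_0$, we can make $\omega_1/\omega$ as close to $1$, and $T'$ as close to $\max(\tau_p,\tau_q)$, as we wish. For a given $T>\max(\tau_p,\tau_q)$, we thus get $\ell^{\nu+1}\mathcal A_j(t_2)\le CE_je^{\omega T}$. With \eqref{final}, this proves (i). \qed

\section{Conclusion}

With transparent boundaries, a steady state of a quasilinear strictly hyperbolic system attracts small Lipschitz perturbations exactly at the rate given by the linearized spectrum. For small sources we have computed this rate up to $o(1)$ for all generic systems, and for all smooth $2\times2$ systems for which it is $O(\ln\e^{-1})$. For smooth systems with $n\ge3$ and $\beta=0$, only its leading term has been obtained. The data must be small in the Lipschitz norm, since shocks may form otherwise. We do not know whether entropy solutions decay at the same rate.

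\section{Appendix: Lipschitz solutions}

We use the following classical result (see \cite{LY} and \cite[Chapter 2]{Li}). Suppose that $U_0$ and $Y$ are of class $C^1$, are small in $L^\infty$, and satisfy the compatibility conditions of orders $0$ and $1$ at the two corners. Then \eqref{red}, with $U(0)=U_0$ and $U_i(t,x_i)=Y_i(t)$, has a unique local $C^1$ solution. It can be continued as long as $U$ remains in a small ball and its first derivatives remain bounded. Under \eqref{data}, the estimates of Section \ref{s3} show that this solution is global.

\medskip
\emph{Existence.} Let $U_0\neq0$ be Lipschitz with $E_1\le\delta$. The solution of the differential equation in \eqref{bc} is given by $|Y_i(t)|=(|Y_i(0)|^\gamma-K\gamma t)_+^{1/\gamma}$. It is of class $C^1$, and $\sup|Y|_j\le CE_j$.

Extend $U_0$ by constants and mollify it at scale $1/k$. This gives $U_0^k$, whose $L^\infty$ and $W^{1,\infty}$ norms do not exceed those of $U_0$. The compatibility conditions of orders $0$ and $1$ for $(U_0^k,Y)$ fail by $O(E_1/k)$ and $O(E_1)$ respectively. We restore them by adding to $Y$ a function supported in $[0,1/k]$, of size $O(E_1/k)$ and with derivative $O(E_1)$. For large $k$, the new data satisfy \eqref{data} with $t_0$ replaced by $\max(t_0,1/k)$.

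The corresponding solutions $U^k$ are uniformly Lipschitz. Along a subsequence, they converge locally uniformly, and their derivatives converge weakly-$*$. The limit solves \eqref{red} almost everywhere and satisfies \eqref{bc}. It inherits the upper bounds of Theorems \ref{t1} and \ref{t3} by lower semicontinuity.

\medskip
\emph{Uniqueness.} Let $U$ be this solution, let $\tilde U$ be another Lipschitz solution with the same data, and put $V=\tilde U-U$. On bounded time intervals, the functions $v_i=\xi_i(x,U)V$ satisfy
\[
\partial_tv_i+\sigma_i(x,U)^{-1}\partial_xv_i=O(|v|)\qquad\text{almost everywhere.}
\]
At $x=x_i$ we have $V_i=0$, hence $v_i=O(|U||v|)$. Since $U$ is small, the outgoing flux of $\sum_iv_i^2$ exceeds the incoming flux at each end. Thus $\frac{d}{dt}\int_0^L\sum_iv_i^2\,dx\le C\int_0^L\sum_iv_i^2\,dx$, and $V=0$.

\end{document}
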